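# Exponential advantage in quantum data learning from an anomaly of the $\mathbb Z_2$ lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum convolutional neural networks (QCNNs) have been shown numerically to classify states from simulations of lattice gauge theories. On standard benchmarks, however, QCNNs can be replaced by classical models fed with local measurement data. We give a gauge-theory task for which this replacement is provably impossible. The task is to distinguish confinement from deconfinement in time-evolved states of the $(1+1)$-dimensional $\mathbb Z_2$ theory on $N$ sites, starting from a sector of an anomalous symmetry. An explicit QCNN with $\log_2N$ layers and no ancillas solves it with a constant number of copies, at every mass and every nonzero time. Its error exponent is the best allowed by quantum mechanics. In contrast, adaptive single-copy measurements of range $\ell$, including local and shallow classical shadows, need $\exp[\Theta(N/\ell)]$ copies. The separation is unconditional, and it shows that the number of layers is optimal up to an additive $O(\log\log N)$.

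## I. Introduction

Quantum-data learning applies a trainable circuit directly to the states produced by a simulator or an experiment. Nagano et al. [1] brought this approach to high-energy physics by testing QCNNs [2] on three numerical benchmarks. In the $\mathbb Z_2$ gauge theory, the one phase-recognition benchmark for which they knew no simple local order parameter, they separated confined from deconfined dynamics on two sites. The separation weakened at masses far outside the training range. They left open when such a network can outperform classical learning from measurement data [3].

Later work has mostly favored the classical side. Bermejo et al. [4] matched QCNNs on the standard datasets using Pauli classical shadows [5], and asked for a realistic dataset on which this fails. Bespalova et al. [6] found numerically that such surrogates become more costly for a Hubbard model.

Existing rigorous results concern other settings. Exact QCNNs are known for gapped symmetry-breaking and symmetry-protected phases [7]. Joint measurements of two copies give exponential advantages [8], but a QCNN acts on one copy. Data hiding separates local from global measurements [9], recently also for locally generated records in two dimensions [10]. Du et al. [11] constructed pure states that are hidden from one-dimensional circuits of up to logarithmic depth, provided there is no adaptivity within a copy.

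In this work, we prove an exponential advantage for a QCNN on the $\mathbb Z_2$ task of Ref. [1]. We keep the Hamiltonian and the labels, and replace the initial state by an infinite-temperature state in one symmetry sector. The lower bound allows adaptivity within a copy and is superpolynomial for every measurement range $o(N/\log N)$. To our knowledge, this is the first unconditional exponential separation between a QCNN and classical shadows for gauge-theory dynamics.

The mechanism is an 't Hooft anomaly. The symmetry is that of Refs. [12,13], and its presence in this gauge theory is known [14,15]. So is the fact that it admits no symmetric short-range-entangled state [12,16], even a mixed one [17]. We prove that its *charge is exponentially hidden* from all short-range measurements. Our local estimate is a quantitative form of the Else–Nayak argument [16]. The idea of multiplying local obstructions over many regions was used for higher-form anomalies in Refs. [18,19]. Our network is an instance of the coarse-graining of anomalous symmetries studied in Ref. [20].

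Section II defines the learning models. Section III introduces the dataset and gives the performance of the QCNN. Section IV proves the lower bound, Sec. V treats training, and Sec. VI discusses the scope of the results. The appendices contain the remaining proofs.

## II. Methods

We work on a ring of $N=2^L$ sites with total Hilbert space dimension $D$. We write $\mathrm{tr}=\mathrm{Tr}/D$ and $\|A\|_2^2=\mathrm{tr}\,A^\dagger A$.

Each layer of a QCNN applies a bounded-depth circuit to neighboring surviving qubits and then discards half of them. If $\mathcal U$ is the whole circuit, its output is
$$
y_{\rm out}=\mathrm{Tr}\big[\rho\;\mathcal U^\dagger Z_{\rm out}\,\mathcal U\big].
$$

We compare it with the following protocols. A unitary $V$ has *range* $\ell\ge1$ if conjugation by $V$ or $V^\dagger$ enlarges every support by at most $\ell$ sites on each side. We then call $V|0\cdots0\rangle$ a range-$\ell$ state.

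A *range-$\ell$ protocol* measures copies one at a time. Each of its POVM elements is a nonnegative combination of projectors onto range-$\ell$ states. Each POVM may depend on all previous outcomes, and classical processing is unlimited. This class contains:

1. Arbitrary local operations and classical communication among blocks of $\ell$ sites, with ancillas private to each block. The POVM elements are then separable. Pauli shadows are a special case.
2. Ancilla-free nearest-neighbor circuits of depth $\ell$ followed by single-qubit measurements, such as shallow shadows. Intermediate measurements and feed-forward are allowed if measured qubits are not reused, since each outcome history then defines one depth-$\ell$ circuit.
3. Any ancilla-free QCNN stopped after $L'$ layers and followed by adaptive single-qubit measurements, with $\ell=O(2^{L'})$.

## III. Confinement in the $(1+1)$D $\mathbb Z_2$ gauge theory

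### A. Model

The Hamiltonian of Ref. [1], with $J>0$ and periodic sums, is
$$
H(m,f)=-\frac J2\sum_j\big(X_jZ_{j,j+1}X_{j+1}+Y_jZ_{j,j+1}Y_{j+1}\big)-f\sum_jX_{j,j+1}+\frac m2\sum_j(-1)^jZ_j .
$$
Site $j$ comprises matter qubit $j$ and the link $(j,j+1)$. The label is *deconfined* for $f=0$ and *confined* for $f\ne0$.

Define bits by $Z_j=(-1)^{q_j}$ and $X_{j,j+1}=(-1)^{e_j}$, and set
$$
d_j=e_{j-1}\oplus e_j,\qquad s_j=q_j\oplus d_j .
$$
Gauss's law fixes the conserved bits $s_j$, and $s_j=1$ marks a static probe charge. In the basis $|e,s\rangle$, a hopping term flips $e_j$ with amplitude $-J$ when $q_j\neq q_{j+1}$. We write $\tau^x_j,\tau^z_j$ for the Pauli operators of the bit $e_j$.

We treat two encodings together.

- The *full* encoding uses all $2N$ qubits, as in Ref. [1], and the probe charges will be placed at random.
- The *reduced* encoding fixes a Gauss sector with at most one probe charge and keeps only the $N$ qubits $e_j$.

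The Wilson loop $W=\prod_jZ_{j,j+1}$ flips every $e_j$ at fixed $q$ and $s$. We combine it with the net charge $Q=\sum_j(q_j-s_j)$, which is even, to form
$$
S=W\,i^{Q}.
$$
Then $S=S^\dagger$, $S^2=1$ and $\mathrm{tr}\,S=0$. The charge $Q$ is conserved, and $W$ changes the sign of the field term only. Hence
$$
S\,H(m,f)\,S=H(m,-f). \tag{1}
$$

Since $q_j-s_j=(-1)^{s_j}d_j$, in the basis $|e,s\rangle$ we have
$$
S=CS_0C,\qquad S_0=\prod_j\tau^x_j\prod_j i^{d_j},\qquad C=\prod_j(-1)^{s_je_{j-1}(1\oplus e_j)}. \tag{2}
$$
Indeed, conjugation by $C$ multiplies the flip amplitude by $\prod_j(-1)^{s_jd_j}$. The operator $S_0$ is the anomalous Levin–Gu symmetry [13]. Including the change of basis, $S=\Gamma S_0\Gamma^\dagger$ for a constant-depth circuit $\Gamma$ of range two.

### B. Dataset

For each copy, draw a basis state $|e,s\rangle$ of the encoding uniformly at random and prepare $(1+S)|e,s\rangle/\sqrt2$. This state obeys Gauss's law with charges $s$. Evolve it with $U_f=e^{-iH(m,f)T}$. The learner receives
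$$
\rho_f=\frac{1+S_T}{D},\qquad S_T=U_fSU_f^\dagger . \tag{3}
$$
The initial ensemble is thus the infinite-temperature state in which the flux $W$ is $+1$ for $Q\equiv0$ and $-1$ for $Q\equiv2 \pmod 4$. It can be prepared in logarithmic depth by running the network below in reverse, with the output qubit set to $0$ and the other qubits set to random bits.

### C. Results

**Theorem 1.** *There is an ancilla-free QCNN with $\log_2N$ layers and $O(N)$ gates, independent of $m$, $f$ and $T$, that measures $S$ exactly. Its output on $\rho_f$ is*
$$
y=\mathrm{tr}\big(U_fU_{-f}^\dagger\big),
$$
*which equals $1$ for $f=0$. For every $m$, $f\neq0$ and $T>0$, there are $\gamma>0$ and $N_0$ such that $|y|\le e^{-\gamma N}$ for all $N\ge N_0$. These constants are uniform on compact sets of such parameters.*

The formula for $y$ follows from Eqs. (1) and (3). Appendix A constructs the network, and Appendix C proves the decay.

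To classify a state, run the network on $k$ copies and answer "deconfined" if all outcomes are $+1$. This never errs for $f=0$. For $f\ne0$ it errs with probability
$$
\Big(\frac{1+y}2\Big)^k .
$$
Seven copies therefore give an error below $1\%$ for large $N$.

The exponent is optimal. The quantum Chernoff theorem [21] states that the best error exponent over all collective measurements is $-\log\inf_{0<\alpha<1}\mathrm{Tr}\,\rho_0^\alpha\rho_f^{1-\alpha}$. Both states are normalized projectors of rank $D/2$, so this trace equals $(1+y)/2$ for every $\alpha$. A single network thus attains the Chernoff bound at all couplings.

## IV. The cost of short-range measurements

### A. A local consequence of the anomaly

**Lemma 1.** *Let $V$ have range $\ell$, let $\phi$ be a product state over sites, and let $N\ge20\ell$. For an interval $M$ of $6\ell$ sites, let $\Pi_M$ project onto $\phi_M$. Then*
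$$
p:=\|\Pi_MV^\dagger S_0V\phi\|^2\le\frac56 .
$$

*Proof.* We first truncate the symmetry. Let $[a,b]$ be $M$ enlarged by $2\ell$ on each side. Let $A$ and $B$ be the $3\ell$ sites immediately to the left and right of $M$. Define
$$
R=V^\dagger\Big(\prod_{j=a}^b\tau^x_j\prod_{j=a+1}^bi^{d_j}\Big)V,\qquad \zeta_a=V^\dagger\tau^z_aV,\qquad \zeta_b=V^\dagger\tau_b^zV .
$$
The unitary $R$ is supported on $AMB$ and has range $3\ell$. The operators $\zeta_a$ and $\zeta_b$ are supported on $A$ and $B$, respectively. Direct calculation gives
$$
R^2=\zeta_a\zeta_b,\qquad R\zeta_aR^\dagger=-\zeta_a,\qquad R\zeta_bR^\dagger=-\zeta_b. \tag{4}
$$
Since $V\Pi_MV^\dagger$ is supported strictly inside $[a,b]$, the truncation does not change $p$. That is, $p=\|\Pi_MR\phi\|^2$.

Next we remove the excitations at the two ends. The backward light cones of $A$ and $B$ under $R$ are disjoint, so the marginal of $R\phi$ on $AB$ is a product $\rho_A\otimes\rho_B$. This marginal dominates $|v\rangle\langle v|$, where $v=\langle\phi_M|R|\phi_{AMB}\rangle$ has squared norm $p$. Its largest eigenvalue is therefore at least $p$.

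Let $\chi_A$ and $\chi_B$ be top eigenvectors of $\rho_A$ and $\rho_B$. Projecting $R\phi$ onto $\chi_A\otimes\chi_B$ retains weight at least $p$. Projecting further onto $\phi_M$ loses at most $1-p$. Choose unitaries on $A$ and $B$ with $u_A\phi_A=\chi_A$ and $u_B\phi_B=\chi_B$, and put $\tilde R=u_A^\dagger u_B^\dagger R$. Then
$$
F:=|\langle\phi|\tilde R|\phi\rangle|^2\ge2p-1. \tag{5}
$$

Finally we use the anomaly. By Eq. (4),
$$
\tilde R^2=w_Aw_B,\qquad w_A=u_A^\dagger\,(Ru_A^\dagger R^\dagger)\,\zeta_a ,
$$
with $w_B$ defined in the same way. The unitary $w_A$ is supported on $A$ and the left half of $M$, and $w_B$ on $B$ and the right half. Equation (4) also gives
$$
Rw_AR^\dagger=(Ru_A^\dagger R^\dagger)(\zeta_au_A^\dagger\zeta_a)(-\zeta_a)=-(Ru_A^\dagger R^\dagger)\,\zeta_au_A^\dagger .
$$
This operator commutes with $u_B$, so $\tilde Rw_A\tilde R^\dagger=-w_A$.

Hence $w_A$ has opposite expectation values in $\phi$ and $\tilde R\phi$. These two states differ by $2\sqrt{1-F}$ in trace norm, so $|\langle w_A\rangle_\phi|\le\sqrt{1-F}$. The same holds for $w_B$. As $\phi$ is a product state,
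$$
|\langle\tilde R^2\rangle_\phi|=|\langle w_A\rangle_\phi\langle w_B\rangle_\phi|\le1-F .
$$
On the other hand, inserting $|\phi\rangle\langle\phi|$ and its complement between the two factors of $\tilde R^2$ gives $|\langle\tilde R^2\rangle_\phi|\ge F-(1-F)$. Thus $F\le2/3$, and Eq. (5) gives $p\le5/6$. ∎

Appendix B applies this estimate to many intervals at once and controls the tails of the continuous-time evolution. The result is the following.

**Proposition 1.** *There is an absolute constant $c>0$ such that, for all $m,f,T$ and every range-$\ell$ state $\chi$,*
$$
|\langle\chi|S_T|\chi\rangle|\le\eta:=2\exp\Big[-\frac{cN}{2(\ell+JT)}\Big].
$$

### B. Results

**Theorem 2.** *Suppose a protocol distinguishes $\rho_0$ from $\rho_f$ using $k$ copies, with success probability at least $2/3$ on each. It may know $m$, $f$ and $T$.*

*(a) If it has range $\ell$, then*
$$
k\ge\frac1{72}\exp\Big[\frac{cN}{\ell+JT}\Big].
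$$

*(b) If it measures each copy with a projective 2-design, as global Clifford shadows do, then $k\ge(D+1)/18$.*

*Conversely, if $\ell$ divides $N$ and $|y|\le1/2$, a range-$\ell$ protocol succeeds with $O(2^{N/\ell})$ copies.*

*Proof.* Refining the outcomes can only help the protocol, so take each POVM element to be $w_x|\chi_x\rangle\langle\chi_x|$. On the maximally mixed state, outcome $x$ has probability $p_*(x)=w_x/D$. On the state (3) it has probability
$$
p(x)=p_*(x)\big(1+\langle\chi_x|S_T|\chi_x\rangle\big).
$$
Relative entropy is at most the $\chi^2$ divergence. In case (a), Proposition 1 therefore gives
$$
\mathrm{KL}(p\|p_*)\le\sum_xp_*(x)\langle\chi_x|S_T|\chi_x\rangle^2\le\eta^2 .
$$

This holds after every history of outcomes. By the chain rule, the full record has relative entropy at most $k\eta^2$ from the record of the maximally mixed state. The same bound applies to $\rho_0$. Pinsker's inequality and the triangle inequality then bound the total variation distance between the two records by $\eta\sqrt{2k}$. Success requires a distance of at least $1/3$, so $k\ge1/(18\eta^2)$.

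In case (b), the 2-design identity makes the sum above equal to
$$
\frac{\mathrm{Tr}\,S_T^2+(\mathrm{Tr}\,S_T)^2}{D(D+1)}=\frac1{D+1},
$$
and the same argument applies. Appendix D proves the converse. ∎

The theorem holds even when both candidate states are known, so no amount of classical training can circumvent it. For fixed $JT$, it determines the cost of range-$\ell$ protocols as $\exp[\Theta(N/\ell)]$. Appendix D extends the separation to many copies of one pure state.

The theorem also shows what the pooling layers accomplish. A QCNN stopped after $L'$ layers has range $O(2^{L'})$. At fixed $JT$, it can succeed with polynomially many copies only if
$$
L'\ge\log_2N-\log_2\log N-O(1).
$$

The anomalous phase is essential. If $S$ were replaced by the Wilson loop alone, single-qubit measurements would read the charge from one copy.

## V. Training and generalization

The network need not be known in advance. Training on deconfined examples alone controls the output at every coupling.

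**Proposition 2.** *Let $\mathcal U$ be any unitary circuit on the data qubits with $y_{\rm out}\ge1-\epsilon$ on $\rho_0$. Then $|y_{\rm out}-y|\le\sqrt{2\epsilon}$ on $\rho_f$, for all $m$, $f$ and $T$.*

*Proof.* The observable $O=\mathcal U^\dagger Z_{\rm out}\mathcal U$ is traceless and squares to one. The hypothesis reads $\mathrm{tr}(OS)\ge1-\epsilon$, so $\|O-S\|_2^2\le2\epsilon$. By Cauchy–Schwarz,
$$
|y_{\rm out}-y|=|\mathrm{tr}[(O-S)S_T]|\le\sqrt{2\epsilon}. \qquad ∎
$$

Such a circuit can be found in polynomial time. The network of Appendix A has a constant number of gate types. Replace each type by a general gate on the same qubits, written as a product of Pauli rotations, with angles shared across positions and layers.

This ansatz has $O(1)$ angles and contains the exact solution. It has $O(N)$ rotations, so its output is $O(N)$-Lipschitz in the angles. A grid of $(N/\epsilon)^{O(1)}$ points therefore contains a point with output at least $1-\epsilon/2$ on $\rho_0$. Estimate each grid value to accuracy $\epsilon/4$, using $O(\epsilon^{-2}\log(N/\epsilon))$ copies, and keep the largest. By Hoeffding's inequality and a union bound, the result satisfies the hypothesis of Proposition 2 with high probability.

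## VI. Conclusions and Discussion

We have turned the two-site confinement benchmark of Ref. [1] into a task with guarantees for all large sizes, all masses and all nonzero times. A QCNN solves it with the optimal error exponent and can be trained in polynomial time. Every surrogate based on local, shallow or global Clifford shadows needs exponentially many copies. This gives a dataset of the kind requested in Ref. [4], generated by a standard gauge-theory Hamiltonian and free of complexity assumptions.

The results have four limits.

- The initial ensemble was chosen to expose the anomaly. We claim no advantage for the product initial state of Ref. [1], or for its Schwinger and parton-shower datasets.
- The analysis is noiseless, as in Ref. [1].
- The training guarantee uses a grid search and does not cover gradient descent from a random start.
- The lower bound does not cover joint measurements of several copies, or circuits that entangle neighboring sites with a supply of clean ancillas. The second restriction is necessary: copying each $d_j$ to an ancilla allows $S_0$ to be measured in constant depth. Our QCNN uses neither resource.

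It remains open whether higher-form anomalies give a similar advantage in higher dimensions. Their local constraints might also provide protection against noise.

## Appendix A: Structure of the QCNN circuit

First apply $\Gamma^\dagger$, which maps $S$ to $S_0$. In the full encoding, discard the qubits that now hold $s$.

Consider a ring of $N'$ surviving qubits. For each odd $j$, write $(a,b,c)=(e_{j-1},e_j,e_{j+1})$. One layer consists of three steps:

1. A CNOT replaces $b$ by $g=b\oplus c$.
2. A CCZ gate applies the phase $(-1)^{gac}$.
3. The qubit holding $g$ is discarded.

The global flip in $S_0$ leaves $g$ unchanged. The number of domain walls on the two bonds is
$$
(a\oplus b)+(b\oplus c)=(a\oplus c)+2g(1\oplus a\oplus c).
$$
After step 1, the operator $S_0^{(N')}$ has therefore become $S_0^{(N'/2)}$ on the even qubits, times the signs $(-1)^{g(1\oplus a\oplus c)}$. Conjugation by the gate in step 2 multiplies the flip amplitude by
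$$
(-1)^{g[ac+(1\oplus a)(1\oplus c)]}=(-1)^{g(1\oplus a\oplus c)},
$$
which cancels these signs. The layer thus maps $S_0^{(N')}$ exactly to $S_0^{(N'/2)}\otimes1$.

For $N'=2$, the bits $a$ and $c$ belong to the same qubit and the CCZ reduces to a CZ. What remains is $S_0^{(1)}=\tau^x$, which a Hadamard gate turns into $Z_{\rm out}$. Hence $\mathcal U^\dagger Z_{\rm out}\mathcal U=S$. Each layer has constant depth, and the total gate count is $O(N)$.

## Appendix B: From one interval to the whole ring

### 1. Locality of the evolution

We use the Lieb–Robinson bound and its block decomposition [22] in the following form. There are absolute constants $\kappa,\mu>0$ such that, for every interval $I$ and integer $r\ge1$, some unitary $U'$ of range $r$ satisfies
$$
\|U_f^\dagger OU_f-U'^\dagger OU'\|,\ \ \|U_fOU_f^\dagger-U'OU'^\dagger\|\ \le\ |I|\,e^{\kappa(1+JT)-\mu r}\|O\| \tag{B1}
$$
for all $O$ supported on $I$.

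The constants do not depend on $m$ or $f$. The mass and field terms commute with each other, and in their interaction picture the Hamiltonian consists of three-site terms of norm at most $J$.

To obtain $U'$, drop the hopping terms farther than $r$ from $I$ and cut the rest into blocks of length about $r/3$. In the interaction picture of the decoupled blocks, each term crossing a cut stays within half a block of that cut, up to a Lieb–Robinson tail. Discarding the tails leaves two layers of disjoint gates.

### 2. A product estimate

**Lemma 2.** *Divide the ring into $K$ consecutive cells, and let $\phi$ be a product state. Let $0<\delta\le1/2$ and $\varepsilon=\delta/40$. Suppose that for each cell $j$ and each $t\ge0$ there is an operator $P_{j,t}$ of norm at most one, supported on the cells within distance $t$ of $j$, with*
$$
\|P_j-P_{j,t}\|\le\varepsilon^{t+1},\qquad|\langle P_{j,0}\rangle_\phi|\le1-\delta .
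$$
*Then $|\langle P_1\cdots P_K\rangle_\phi|\le(1-\delta/2)^K$.*

*Proof.* Write $P_j=\sum_{t\ge0}\Delta_{j,t}$, where $\Delta_{j,0}=P_{j,0}$ and $\Delta_{j,t}=P_{j,t}-P_{j,t-1}$. For $t\ge1$ we have $\|\Delta_{j,t}\|\le2\varepsilon^t$.

Expand the product and fix a term $(t_1,\dots,t_K)$. The factors with $t_i\ge1$ cover at most $\sum_{i:t_i\ge1}(2t_i+1)$ cells. On each uncovered cell the expectation value factorizes and contributes at most $1-\delta$. Since $1-\delta\ge1/2$, the term is bounded by
$$
(1-\delta)^K\prod_{i:t_i\ge1}2^{2t_i+1}\cdot2\varepsilon^{t_i}.
$$
Summing over all terms gives
$$
(1-\delta)^K\Big[1+4\sum_{t\ge1}(4\varepsilon)^t\Big]^K\le\big[(1-\delta)(1+17\varepsilon)\big]^K\le(1-\delta/2)^K. \qquad ∎
$$

We apply the lemma to a unitary $\mathcal Y$ as follows. Choose an interval $M_j$ in each cell and set $P_j=\mathcal Y^\dagger\Pi_{M_j}\mathcal Y$. Since $\prod_j\Pi_{M_j}$ fixes $\phi$,
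$$
|\langle\phi|\mathcal Y|\phi\rangle|^2\le\langle P_1\cdots P_K\rangle_\phi . \tag{B2}
$$

### 3. Proof of Proposition 1

Write $\chi=V\phi$ with $\phi=|0\cdots0\rangle$, and take $\mathcal Y=V^\dagger U_fSU_f^\dagger V$. Let $\lambda=\lceil\kappa'(\ell+JT)\rceil$ for a large absolute constant $\kappa'$. In particular, $\lambda\ge\ell+2$.

If $N<40\lambda$, the claim is trivial for small enough $c$. Otherwise, divide the ring into $K=\lfloor N/40\lambda\rfloor$ cells of length at least $40\lambda$. Let $M_j$ be the central $12\lambda$ sites of cell $j$.

For $t\ge0$, apply Eq. (B1) with $r=(t+1)\lambda$ and with $I$ equal to $M_j$ enlarged by $4r$ on each side. Define $P_{j,t}$ by replacing $U_f$ with the resulting $U'$ in $P_j$. The operator $S$ has range one, so $V^\dagger U'SU'^\dagger V$ has range $2\ell+2r+1\le4r$. Hence $P_{j,t}$ is supported on $I$, which lies in the cells within distance $t$ of $j$.

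Two applications of Eq. (B1) give
$$
\|P_j-P_{j,t}\|\le40(t+1)\lambda\,e^{\kappa(1+JT)-\mu(t+1)\lambda}\le240^{-(t+1)}
$$
when $\kappa'$ is large enough.

For $t=0$, the unitary $\Gamma^\dagger U'^\dagger V$ has range $2+\lambda+\ell\le2\lambda$. Lemma 1 with range $2\lambda$ then gives $\langle P_{j,0}\rangle_\phi\le5/6$. Lemma 2 with $\delta=1/6$ and Eq. (B2) yield
$$
|\langle\chi|S_T|\chi\rangle|^2\le(11/12)^{\lfloor N/40\lambda\rfloor},
$$
which proves the proposition. ∎

## Appendix C: Output for confined dynamics

### 1. Absence of exact revivals

Let $\alpha_f$ be the Heisenberg evolution for time $T$ on the infinite chain.

**Lemma 3.** *If $f\ne0$ and $T>0$, then $\alpha_f\neq\alpha_{-f}$.*

*Proof.* By symmetry, take $f>0$. The state with $e=s=0$ is an eigenstate of every term of $H$. Local operators create from it the string states $|a,b\rangle$, $a<b$, in which $e_j=1$ exactly for $a\le j<b$. These span an invariant subspace. On it, with the vacuum energy subtracted, the Hamiltonian is
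$$
h_f=-J(A+A^\dagger)-m\big[(-1)^a+(-1)^b\big]+2f\,r .
$$
Here $r=b-a$ and $A|a,b\rangle=|a-1,b\rangle+|a,b+1\rangle$.

Suppose $\alpha_f=\alpha_{-f}$. Then $u:=e^{-ih_fT}=e^{-ih_{-f}T}$. We show that $u$ is a scalar and derive a contradiction.

*Step 1: $u$ is periodic in $r$.* The unitary $u$ commutes with $h_f$ and $h_{-f}$, which have the same domain. It therefore commutes with $r$ and decomposes as $\bigoplus_{r\ge1}u_r$. Comparing blocks of $uh_f=h_fu$ shows that it also commutes with $A$ and $A^\dagger$.

Identify each block with $\ell^2(\mathbb Z)$ through $a$, and let $z|a\rangle=|a-1\rangle$. Then
$$
u_{r+1}(1+z)=(1+z)u_r,\qquad u_r(1+z^\dagger)=(1+z^\dagger)u_{r+1}. \tag{C1}
$$
Thus $u_r$ commutes with $G=(1+z^\dagger)(1+z)$. Since $(1+z)^2=zG$, we obtain $u_{r+2}zG=zu_rG$. The operator $G$ has dense range, so $u_{r+2}=zu_rz^\dagger$. Invariance under translation by two sites now gives $u_{r+4}=u_r$.

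*Step 2: long strings.* On $\ell^2(\mathbb Z)$, with position $x$, define
$$
k_\pm=-J(z+z^\dagger)-m(-1)^x\pm2fx,\qquad v_\pm=e^{-ik_\pm T}.
$$
In the Dyson series in $J$, the constraint $a<b$ has no effect at orders below $b-a$. The term of order $n$ has norm at most $(4JT)^n/n!$. Hence, as $n\to\infty$,
$$
\langle a',b'+4n|u|a,b+4n\rangle-e^{-8ifnT}\langle a'|v_-|a\rangle\langle b'|v_+|b\rangle\to0 . \tag{C2}
$$
Because $u$ preserves $r$, the product in Eq. (C2) vanishes unless $a'-a=b'-b$. So $v_+$ and $v_-$ both move every site by the same displacement $t$, up to site-dependent phases.

Since $v_+$ commutes with $k_+$, we have $\langle x+t|k_+|x+t\rangle=\langle x|k_+|x\rangle$. Adding the cases $x=0$ and $x=1$ gives $4ft=0$, so $v_\pm$ are diagonal. They commute with $k_\pm$, whose hopping elements are nonzero, so they are scalars.

Equation (C2) and $u_{r+4n}=u_r$ now imply that each $u_r$ is a scalar. By Eq. (C1), these scalars are all equal.

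*Step 3: contradiction.* If $e^{-ih_fT}$ is a scalar, the spectrum of $h_f$ is a discrete set. It is bounded below, so its minimum is an eigenvalue.

The hopping graph is connected and $J>0$, so $e^{-h_f}$ has strictly positive entries. By the Perron–Frobenius theorem, the lowest eigenvector is unique and positive. It is therefore invariant under translation by two sites, which is impossible for a normalizable vector. ∎

### 2. Exponential decay

Attach a reference copy to each site, and let $\phi$ be the product of maximally entangled pairs. For $\mathcal Y=U_fU_{-f}^\dagger$, we have $y=\langle\phi|\mathcal Y|\phi\rangle$. The projector $\Pi_M$ is the average of $\sigma\otimes\sigma^{\mathsf T}$ over Pauli strings $\sigma$ on $M$. Therefore
$$
\langle\mathcal Y^\dagger\Pi_M\mathcal Y\rangle_\phi=1-\tfrac12\,\mathbb E_\sigma\big\|U_f^\dagger\sigma U_f-U_{-f}^\dagger\sigma U_{-f}\big\|_2^2 . \tag{C3}
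$$

By Lemma 3 and faithfulness of the trace, some Pauli string has $\|\alpha_f(\sigma)-\alpha_{-f}(\sigma)\|_2>0$. Choose $M$ to contain it.

Divide the ring into cells of a sufficiently large constant length, with an even translate of $M$ near the center of each. In the reduced encoding, place the probe charge, if there is one, at a cell boundary. By the Lieb–Robinson bound, Eq. (C3) is then close to its infinite-chain value. It is thus at most $1-2\delta$ for some $\delta\in(0,1/2]$ independent of $N$.

Define $P_{j,t}$ from Eq. (B1) as in Appendix B, for both $U_f$ and $U_{-f}$. For long enough cells the approximation hypothesis of Lemma 2 holds, and $\langle P_{j,0}\rangle_\phi\le1-2\delta+\varepsilon\le1-\delta$. Equation (B2) gives $|y|^2\le(1-\delta/2)^K$ with $K$ proportional to $N$.

The infinite-chain value of Eq. (C3) is continuous in the parameters. The same $M$ and $\delta$ therefore work in a neighborhood of each parameter point, and compactness gives the uniformity stated in Theorem 1. ∎

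## Appendix D: Additional results for short-range protocols

### 1. A matching protocol

Cut the ring into $B=N/\ell$ blocks. In $S=W\prod_ji^{q_j}i^{-s_j}$, exactly one factor straddles each cut. It is $i^{-s_j}$ in the full encoding and $i^{q_j}$ in the reduced one. For either bit $\beta$, the operator $(-1)^\beta$ is a Pauli string up to sign, and
$$
i^{\pm\beta}=\frac{e^{\pm i\pi/4}+e^{\mp i\pi/4}(-1)^\beta}{\sqrt2}.
$$
Hence $S$ is $2^{B/2}$ times a uniform average of tensor products of block unitaries.

Sample one such product, measure each factor in its eigenbasis, and multiply the eigenvalues. Multiplying the real part by $2^{B/2}$ gives an unbiased estimate of $y$ with variance at most $2^B$. By Chebyshev's inequality, $O(2^B)$ copies distinguish $y=1$ from $|y|\le1/2$.

### 2. Repeated copies of a pure state

In the reduced encoding, draw $\psi$ once from the Haar measure on the $S=+1$ subspace. Give the learner $k$ copies of $U_f\psi$. The QCNN output is exactly $1$ for $f=0$. For $f\ne0$, it has mean $y$ and variance at most $2/D$ over $\psi$.

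For the lower bound we follow the argument of Chen et al. [8]. Put $D'=D/2$. For any vectors $v_1,\dots,v_k$ in the $S=+1$ subspace,
$$
\mathbb E_\psi\prod_t|\langle v_t|\psi\rangle|^2=\frac{\operatorname{per}\big(\langle v_t|v_{t'}\rangle\big)}{D'(D'+1)\cdots(D'+k-1)}\ge\Big(1-\frac{k^2}{D}\Big)\prod_t\frac{\|v_t\|^2}{D'} .
$$
The inequality uses the fact that the permanent of a positive semidefinite matrix is at least the product of its diagonal entries [23].

Take $v_t$ to be the projection of $U_f^\dagger\chi_{x_t}$ onto that subspace. Every measurement history then has at least $1-k^2/D$ times the probability that it has for $\rho_f^{\otimes k}$. The total variation distance in Theorem 2(a) is therefore at most $\eta\sqrt{2k}+2k^2/D$. A range-$\ell$ protocol still needs
$$
k\ge\min\Big\{\frac1{72\eta^2},\sqrt{D/12}\Big\}.
$$

## References

[1] L. Nagano, A. Miessen, T. Onodera, I. Tavernelli, F. Tacchino, and K. Terashi, arXiv:2306.17214.

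[2] I. Cong, S. Choi, and M. D. Lukin, Nat. Phys. **15**, 1273 (2019).

[3] H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science **377**, eabk3333 (2022).

[4] P. Bermejo, P. Braccia, M. S. Rudolph, Z. Holmes, L. Cincio, and M. Cerezo, arXiv:2408.12739.

[5] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[6] T. A. Bespalova, R. Schwengelbeck, L. Mismetti, J. Schachenmayer, I. Tavernelli, and F. Tacchino, arXiv:2611.00255.

[7] E. Lake, S. Balasubramanian, and S. Choi, arXiv:2211.09803.

[8] S. Chen, J. Cotler, H.-Y. Huang, and J. Li, arXiv:2111.05881; H.-Y. Huang et al., Science **376**, 1182 (2022).

[9] D. P. DiVincenzo, D. W. Leung, and B. M. Terhal, IEEE Trans. Inf. Theory **48**, 580 (2002).

[10] Q. Miao, arXiv:2611.14295.

[11] Z. Du, S. Cheng, H. Ye, J. Chen, X. Yuan, and X. Ma, arXiv:2606.09765.

[12] X. Chen, Z.-X. Liu, and X.-G. Wen, Phys. Rev. B **84**, 235141 (2011).

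[13] M. Levin and Z.-C. Gu, Phys. Rev. B **86**, 115109 (2012).

[14] U. Borla, R. Verresen, J. Shah, and S. Moroz, arXiv:2010.00607.

[15] M. Cheng and N. Seiberg, arXiv:2211.12543.

[16] D. V. Else and C. Nayak, Phys. Rev. B **90**, 235137 (2014); A. Kapustin and N. Sopenko, arXiv:2401.02533.

[17] L. A. Lessa, M. Cheng, and C. Wang, arXiv:2401.17357.

[18] Z. Li, D. Lee, and B. Yoshida, arXiv:2405.07970.

[19] P.-S. Hsin, R. Kobayashi, and A. Prem, arXiv:2504.10569.

[20] J. C. Bridgeman and D. J. Williamson, arXiv:1703.07782.

[21] K. M. R. Audenaert et al., Phys. Rev. Lett. **98**, 160501 (2007); M. Nussbaum and A. Szkoła, Ann. Stat. **37**, 1040 (2009).

[22] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006); J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.

[23] M. Marcus, Bull. Amer. Math. Soc. **69**, 494 (1963).
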